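\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\title[Uniformization by a single induction]{Uniformization of polynomial dynamics\\ by a single induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\basin}{\mathcal{B}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\begin{abstract}
Ingram showed that a monic polynomial over a complete non-archimedean field, of degree $d$ not divisible by the residue characteristic, is conjugate near infinity to $z\mapsto z^d$ by a Galois-equivariant biholomorphism. We give a short proof in which one induction, modelled on a lemma of Lubin and Tate, produces the conjugacy, its inverse, and the disk on which each converges, in good and bad reduction alike. We also prove the main application to arboreal Galois representations without any power series.
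\end{abstract}

\maketitle

Lubin and Tate \cite{lt} begin their theory of formal groups by solving an equation of the shape
\[H\circ F=G\circ H\]
for an arbitrary \emph{pair} of power series $F$, $G$ from a suitable class. The solution is determined by its linear term, and the identities they need then follow from uniqueness, with no further computation. In this note we apply the same device to the non-archimedean B\"ottcher coordinate, which Ingram \cite{ingram} introduced in order to study the Galois theory of iterated preimages.

Let $f\in K[z]$ have degree $d\geq 2$, with $N$th iterate $f^N$, and let $P\in K$. The solutions of $f^N(Q)=P$ in $\Kbar$ form level $N$ of a rooted tree $T_{f,P}$, in which $Q$ is joined to $f(Q)$. The group $\Gal(\Kbar/K)$ of $K$-automorphisms of $\Kbar$ acts on this tree through the \emph{arboreal representation}
\[\rho_{f,P}:\Gal(\Kbar/K)\to\Aut(T_{f,P}).\]
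Suppose that level $N$ is identified with $\ZZ/d^N\ZZ$ for every $N$, so that the edges are given by reduction. The maps $k\mapsto jk+i$, with $i\in\ZZ_d=\varprojlim\ZZ/d^N\ZZ$ and $j\in\ZZ_d^\times$, then form a \emph{Kummer subgroup} of $\Aut(T_{f,P})$. Over a non-archimedean field, a monic $f$ has \emph{good reduction} if its coefficients are integral. In that case its filled Julia set, the set of points with bounded orbit, is the closed unit disk, since $f$ preserves this disk and $|f(z)|=|z|^d$ outside it.

\begin{theorem}[cf.\ {\cite[Theorem~1]{ingram}}]\label{th:index}
Let $K$ be a finite extension of $\QQ_p$, let $f\in K[z]$ be monic of degree $d\geq 2$ with good reduction, and assume that $p\nmid d$. For every $P\in K$ outside the filled Julia set there is a Galois-equivariant isomorphism $T_{f,P}\cong T_{z^d,P}$, and some Kummer subgroup contains the image of $\rho_{f,P}$ with finite index.
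\end{theorem}

Ingram deduces the finite index assertion from his main theorem, the uniformization stated next. We have included in the statement the normalization, the explicit disk and the invertibility that he obtains in the course of his proof. The condition $d\geq 2$ is implicit in \cite{ingram}.

\begin{theorem}[{\cite[Theorem~2]{ingram}}]\label{th:main}
Let $K$ be a complete non-archimedean field, and let $f(z)=z^d+a_{d-1}z^{d-1}+\cdots+a_0\in K[z]$, where $d\geq 2$ and the residue characteristic does not divide $d$. Put
\[C=\max_{0\leq i<d}\left\{1,|a_i|^{1/(d-i)}\right\},\]
\[\basin=\{z\in\Kbar:|z|>C\}\cup\{\infty\},\qquad D=\{x\in\Kbar:|x|<C^{-1}\}.\]
Exactly one series $\Omega=z^{-1}+O(z^{-2})\in K[[z^{-1}]]$ satisfies
\[\Omega(f(z))=\Omega(z)^d.\]
It converges on $\basin$, satisfies this equation at every point of $\basin$, and maps $\basin$ biholomorphically onto $D$, with $|\Omega(z)|=|z|^{-1}$. Moreover, $\Omega(z^\sigma)=\Omega(z)^\sigma$ whenever $z\in\basin$ and $\sigma\in\Gal(\Kbar/K)$.
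\end{theorem}

In good reduction $C=1$, and so $\basin$ is the whole basin of infinity.

Earlier proofs follow one of two routes. The first obtains $\Omega$ as the limit of $(f^N(z))^{-1/d^N}$. Ingram extracts these roots by Hensel's lemma, proves that they converge formally, bounds their coefficients by way of a Newton polygon and a rescaling over $\Kbar$, and finally applies Lagrange inversion. DeMarco, Ghioca, Krieger, Nguyen, Tucker, and Ye \cite[\S 6]{six} extend this construction to families, and to $p$-adic fields with $p\mid d$. Ferraguti, Ingram, and Pagano \cite[\S 4]{fip} have recently streamlined it, for general superattracting fixed points. They construct a $d$th root operation on power series, show that $g\mapsto (g\circ f)^{1/d}$ is a contraction, invoke Banach's fixed point theorem, and then invert the resulting formal series by a separate induction.

The second route, which is the closer to ours, is the classical one of solving for the coefficients one at a time. Jiang and Zieve \cite[Lemma~2.1]{jz} do this formally. Favre and Gauthier \cite[\S 2]{fg} write out the recursion for cubic polynomials and estimate its terms. Salerno and Silverman \cite[Proposition~2 and Corollary~6]{ss} point out that such an induction gives integral coefficients in good reduction. They treat inversion separately, and do not consider bad reduction.

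The idea of a recursion is thus not new, and the use of uniqueness is due to Lubin and Tate. The simplification here comes from running the recursion for two arbitrary series, inside a ring that already records the radius $C^{-1}$. The recursion then never has to be expanded, because the bound on each new coefficient is just the statement that a certain series lies in the ring. The inverse, with its radius of convergence, comes from exchanging the two series. No roots, iterates, fixed point theorem, inversion theorem or rescaling are needed, and bad reduction is not a separate case. Beyond the ultrametric inequality, we use only that the absolute value of $K$ extends uniquely to $\Kbar$, and that finite extensions of $K$ are complete.

\section{Proof of Theorem~\ref{th:main}}

Exponents on power series denote powers, and $[t^n]h$ denotes the coefficient of $t^n$ in $h$. Let
\[R=\Big\{\sum_{n\geq 0}c_nt^n\in K[[t]]:|c_n|\leq C^n\text{ for all }n\Big\}.\]
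By the ultrametric inequality $R$ is a ring. It is closed in the $t$-adic topology, and it contains $t$ because $C\geq 1$. If $h=\sum c_nt^n$ and $u$ belong to $R$, then so does
\begin{equation}\label{eq:comp}
h\circ(tu)=\sum_{n\geq 0}(c_nt^n)u^n.
\end{equation}
Hence, for $a,b\geq 1$,
\begin{equation}\label{eq:orders}
A\in t^aR,\quad B\in t^bR\quad\Longrightarrow\quad A\circ B=B^a\cdot\big((A/t^a)\circ B\big)\in t^{ab}R.
\end{equation}

\begin{lemma}\label{lem:pair}
Let $F,G\in t^dR$ both have lowest term $t^d$. There is exactly one $H=t+O(t^2)\in K[[t]]$ with $H\circ F=G\circ H$, and it lies in $tR$.
\end{lemma}

\begin{proof}
For $H=t+c_1t^2+c_2t^3+\cdots$, put $E(H)=H\circ F-G\circ H$, which is always $O(t^{d+1})$. For $n\geq 1$, let $H_n$ be the sum of the terms of $H$ of degree at most $n$. Then $H^k-H_n^k=kc_nt^{k+n}+O(t^{k+n+1})$ for all $k\geq 1$, so
\[G\circ H-G\circ H_n=dc_nt^{d+n}+O(t^{d+n+1}),\]
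whereas $H\circ F-H_n\circ F$ vanishes to order at least $d(n+1)>d+n$. Therefore $[t^{d+n}]E(H)=[t^{d+n}]E(H_n)-dc_n$, and $E(H)=0$ if and only if
\[c_n=d^{-1}[t^{d+n}]E(H_n)\qquad\text{for all }n\geq 1.\]
The right side involves only $c_1,\dots,c_{n-1}$, so there is exactly one solution. If $H_n\in tR$, as is the case for $H_1=t$, then $E(H_n)\in t^dR$ by \eqref{eq:orders}. Since $|d|=1$, this gives $|c_n|\leq C^n$, and so $H_{n+1}\in tR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By the definition of $C$, the polynomial $g=a_{d-1}t+\cdots+a_0t^d$ lies in $R$. In the coordinate $t=1/z$, the map $f$ becomes
\[F=\frac{1}{f(1/t)}=\frac{t^d}{1+g}=t^d\sum_{k\geq 0}(-g)^k\in t^dR.\]
Let $G=t^d$. Applied to $(F,G)$ and to $(G,F)$, Lemma~\ref{lem:pair} gives unique series $\Phi$ and $\Psi$ of the form $t+O(t^2)$ with
\[\Phi\circ F=G\circ\Phi,\qquad \Psi\circ G=F\circ\Psi,\]
and both lie in $tR$. Now $\Psi\circ\Phi$ commutes with $F$, and $\Phi\circ\Psi$ commutes with $G$. Uniqueness for the pairs $(F,F)$ and $(G,G)$ forces
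\[\Psi\circ\Phi=\Phi\circ\Psi=t.\]

It remains to evaluate these identities at a point $x\in D$. The $n$th term of any $h\in R$ has absolute value at most $(C|x|)^n$ at $x$, and $C|x|<1$. So $h(x)$ converges in the complete field $K(x)$, we have $|h(x)|\leq 1$, and $h\mapsto h(x)$ is a ring homomorphism, continuous for the $t$-adic topology on $R$. In particular every element of $tR$ maps $D$ into $D$, and evaluating \eqref{eq:comp} shows that composition of these series agrees with composition of the maps they define. Thus $\Phi$ and $\Psi$ are mutually inverse analytic maps of $D$, and $\Phi(F(x))=\Phi(x)^d$ on $D$.

Set $\Omega(z)=\Phi(1/z)$. This is a biholomorphism $\basin\to D$, with inverse $x\mapsto 1/\Psi(x)$. For $z\in\basin$ we have $1/f(z)=F(1/z)\in D$, so $f(z)\in\basin$ and $\Omega(f(z))=\Omega(z)^d$. The first term of the series dominates the others, whence $|\Omega(z)|=|z|^{-1}$. Finally, each $\sigma\in\Gal(\Kbar/K)$ is an isometry, by the uniqueness of the extended absolute value. It commutes with the partial sums of $\Omega$, which have coefficients in $K$, and hence with their limit.
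\end{proof}

By uniqueness, $\Omega$ is the series constructed in \cite{ingram}. Its description there as a limit played no part above, but is easily recovered. We have
\[1/f^N(1/t)=\Psi\circ\big(\Phi^{d^N}\big)=\Phi^{d^N}\cdot(1+h_N),\]
where $h_N\in R$ is $O(t^{d^N})$. The binomial series of exponent $1/d^N$ has coefficients in $\ZZ[1/d]$, so $(1+h_N)^{1/d^N}-1$ also lies in $R$ and is $O(t^{d^N})$. For the root with first term $z^{-1}$, it follows that
\[\big|(f^N(z))^{-1/d^N}-\Omega(z)\big|\leq |z|^{-1}(C/|z|)^{d^N}\qquad(|z|>C).\]
The roots therefore tend to $\Omega$ both formally and uniformly on $|z|\geq C'$, for each $C'>C$.

\section{Proof of Theorem~\ref{th:index}}

As in \cite{ingram}, Theorem~\ref{th:main} identifies $T_{f,P}$ with $T_{z^d,\Omega(P)}$. For this purpose, however, the first approximation to $\Omega$ is already enough: one can match each preimage of $P$ with the nearest radical of $P$. The argument below is a form of the familiar one by which tamely ramified extensions are shown to be generated by radicals, and it is independent of the previous section. For a much finer study of local arboreal representations of the polynomials $z^d-c$, see Anderson, Hamblen, Poonen, and Walton \cite{ahpw}.

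\begin{proof}[Proof of Theorem~\ref{th:index}]
For $x,y\in\Kbar^\times$, write $x\sim y$ if $|x/y-1|<1$. This equivalence relation respects products and the action of Galois. Fix $N\geq 0$, and choose $\alpha$ with $\alpha^{d^N}=P$. Since $|P|>1$ we have $|\alpha|>1$, and $f^N$ is monic with integral coefficients. The monic polynomial
\[\frac{f^N(\alpha z)-P}{P}=\prod_{f^N(Q)=P}\left(z-\frac{Q}{\alpha}\right),\]
with roots counted by multiplicity, therefore has integral coefficients and reduces to $z^{d^N}-1$. This reduction is separable, as $p\nmid d$. Comparing linear factors, we see that there are $d^N$ distinct points $Q$, and that the relation $Q\sim w$ is a bijection between them and the solutions of $w^{d^N}=P$. If $Q\sim w$, then $Q^\sigma\sim w^\sigma$, and also $f(Q)\sim Q^d\sim w^d$ because $|Q|>1$. These bijections thus form a Galois-equivariant isomorphism $T_{f,P}\cong T_{z^d,P}$.

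The rest is standard Kummer theory, which we include for completeness. Choose $\alpha_N$ with $\alpha_0=P$ and $\alpha_{N+1}^d=\alpha_N$, and primitive $d^N$th roots of unity $\zeta_N$ with $\zeta_{N+1}^d=\zeta_N$. Give the node $\zeta_N^k\alpha_N$ the label $k\in\ZZ/d^N\ZZ$. If $\alpha_N^\sigma=\zeta_N^i\alpha_N$ and $\zeta_N^\sigma=\zeta_N^j$, then $\sigma$ acts on level $N$ by $k\mapsto jk+i$. So the image of Galois lies in a Kummer subgroup. Being compact, the image is closed, and it suffices to bound its index at level $N$ independently of $N$. That index is at most $d^{2N}/(er)$, where $e$ and $r$ are the ramification index and residue degree of $K(\alpha_N,\zeta_N)/K$.

Let $v$ be the normalized valuation of $K$, and put $m=-v(P)>0$. From $v(\alpha_N)=-m/d^N$ we get $e\geq d^N/m$. Next let $q$ be the size of the residue field of $K$, and fix a power $b>1$ of $q$ with $b\equiv 1\pmod{d^2}$. The reduction of $\zeta_N$ has order $d^N$, so $d^N$ divides $q^r-1$, and hence $b^r-1$. For each prime $\ell\mid d$ we have $b\equiv 1\pmod{\ell^2}$, and so the binomial theorem gives
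\[\ord_\ell(b^r-1)=\ord_\ell(b-1)+\ord_\ell(r).\]
Thus $d^N$ divides $(b-1)r$, and $r\geq d^N/(b-1)$. The index is consequently at most $m(b-1)$.
\end{proof}

\end{document}
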